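\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{\noindent{\bf Proof:\quad}}{\hfill$\square$\medskip}

\begin{document}

\title{$\Delta^0_2$ Categoricity of Linear Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

All structures in this paper have subsets of $\omega$ as their universes. A
linear ordering is \emph{computable} if its universe and its order relation
are computable sets. A computable ordering $\A$ is \emph{$\Delta^0_n$
categorical} if each computable copy of $\A$ is the image of $\A$ under some
$\Delta^0_n$ isomorphism. It is \emph{relatively $\Delta^0_n$ categorical} if
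each copy $\B$, computable or not, is the image of $\A$ under an isomorphism
that is $\Delta^0_n$ relative to $\B$. The same definitions apply to other
structures. The relative notion is the stronger one, and it can be
described in terms of Scott families, by work of Ash, Knight, Manasse and Slaman
\cite{AKMS} and of Chisholm \cite{Ch}. The two notions differ in general
\cite{G,GHKMMS}, so it is natural to ask for which classes they agree.

For linear orderings and $n=1$ they agree. Goncharov and Dzgoev \cite{GD} and
Remmel \cite{R} showed that both hold exactly when there are finitely many
pairs of adjacent points. For $n=2$, McCoy \cite{McCoy} determined the
relatively $\Delta^0_2$ categorical orderings. He also proved that a
$\Delta^0_2$ categorical ordering is on his list, provided that it has a
computable copy in which the successor relation and the sets of left and right
limit points are computable. He left open whether this hypothesis can be
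removed; see \cite{FHT} for a survey of such questions.

Neighboring results point in both directions. Bazhenov \cite{B} proved that
every $\Delta^0_2$ categorical Boolean algebra is relatively $\Delta^0_2$
categorical. Calvert, Cenzer, Harizanov and Morozov \cite{CCHM} described the
relatively $\Delta^0_2$ categorical equivalence structures, and Kach and
Turetsky \cite{KT} then found a $\Delta^0_2$ categorical equivalence structure
that is not among them. Frolov \cite{F} announced a linear ordering that
separates the two notions for $n=3$.

We settle the case $n=2$ for linear orderings. Here $k\cdot\eta$ is the result
of replacing each rational by $k$ consecutive points.

\begin{theorem}
\label{main} For a computable linear ordering $\A$, the following are
equivalent.
\begin{enumerate}
\item[(a)] $\A$ is $\Delta^0_2$ categorical.
\item[(b)] $\A$ is relatively $\Delta^0_2$ categorical.
\item[(c)] Finitely many points cut $\A$ into open intervals, each of which is
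empty or has type $\omega$, $\omega^*$, $\omega+\omega^*$, or $k\cdot\eta$ for
some $k\geq 1$.
\end{enumerate}
\end{theorem}

The equivalence of (b) and (c) is McCoy's. The new implication is from (a) to
(c), with no extra effectiveness hypothesis. Moses \cite{Mo} obtained
essentially the same list for computable categoricity in the language with the
successor relation. Relativizing his theorem to $\emptyset'$ does not prove
ours, since the copies that it yields are only $\emptyset'$-computable. By a
theorem of Jockusch and Soare \cite{JS}, an ordering that is
$\emptyset'$-computable together with its successor relation need not have any
computable copy.

Parts of our proof resemble the method of \cite{CCHM}. There the sizes of
equivalence classes are approximated from below, using the $s$-functions of
Khisamiev \cite{Kh}. A finite set that was built on a wrong guess is put aside
and later absorbed into a larger class, and the analysis divides according to
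whether the sizes are bounded. The blocks of an ordering behave like
equivalence classes one jump higher, and similar devices apply to them.
There is a new difficulty: points added on a wrong guess may land in an
interval that is too small to absorb them. We overcome it by showing first
that a $\Delta^0_2$ categorical ordering has a $\Delta^0_2$ block relation.
This is the main step, and it uses a pair of copies built together.

In Section 2, we develop two ways of producing computable copies of an
ordering. In Section 3, we prove Theorem \ref{main}, and we deduce that the
index set of the $\Delta^0_2$ categorical linear orderings is $\Sigma^0_4$
complete.

\section{Computable Linear Orderings}

We write $\prec$ for the relation of an ordering and keep $<$ for the usual
order on $\omega$. The words \emph{left}, \emph{right}, \emph{first} and
\emph{last} refer to $\prec$, while \emph{smaller} and \emph{least} refer to
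$<$. We write $x\sim y$ if only finitely many points lie between $x$ and $y$.
The classes of $\sim$ are the \emph{blocks}. A \emph{chain} is a finite convex
set. An interval \emph{contains} a block if the whole block is a subset of it.
For a finite set $E$, an \emph{$E$-interval} is an open interval whose
endpoints are consecutive points of $E$.

In a computable ordering, $\emptyset'$ decides whether exactly $k$ points lie
between $x$ and $y$. Hence $\sim$ is $\Sigma^0_2$, and $\emptyset'$ computes
the distance between two points of the same block. The size of a block is the
supremum of a nondecreasing $\emptyset'$-computable sequence.

Our first lemma lengthens blocks by amounts that are approximated from below
in this way. Such approximations were used to build orderings with densely
ordered finite blocks in \cite{FZ}. We need a version for arbitrary orderings.

\begin{lemma}
\label{pad} Let $C$ be an infinite c.e.\ subordering of a computable ordering,
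and let $S$ be a $\Sigma^0_2$ set of triples $(v,n,b)$ with $v\in C$. Suppose
that a number $n_K$ is assigned to each block $K$ of $C$ that has a last point
$e_K$, so that:
\begin{enumerate}
\item[(i)] $(e_K,n_K,b)\in S$ for some $b$;
\item[(ii)] if $(v,n,b)\in S$, $v\in K$ and $n>n_K$, then some $w\in K$
satisfies $v\prec w$ and $w\leq b$.
\end{enumerate}
Then there are a computable ordering $\B$ and a $\emptyset'$-computable
embedding $\iota:C\to\B$ such that $\B$ results from $\iota(C)$ by adding
$n_K$ points immediately after $\iota(e_K)$, for each such $K$. If $C$ has no
last point, then $\B$ is obtained uniformly from indices for $C$ and $S$.
\end{lemma}

\begin{proof}
Let $\tau\in S\iff(\exists t_0)(\forall r)Q(\tau,t_0,r)$, with $Q$ computable.
A \emph{claim} is a tuple $(v,n,b,t)$ with $v,n,b\leq t$. It is \emph{alive}
at stage $s\geq t$ if some $t_0\leq t$ satisfies $Q((v,n,b),t_0,r)$ for all
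$r\leq s$. A claim that is alive infinitely often is alive at all stages
$s\geq t$, and we call it \emph{permanent}. A triple is in $S$ if and only if
it has a permanent claim. There are finitely many claims for each $t$.

Enumerate $C$ one point at a time, so that $C_s$ has $s$ points. We build
orderings $\B_s$ on $\{0,\dots,s-1\}$. Let $\pi_s:\B_s\to C_s$ be the unique
isomorphism. A point $z\in\B_s$ is \emph{held} at stage $s$ by a live claim
$(v,n,b,t)$ if $z>t$, $v\in C_s$, and for some $j$ with $1\leq j\leq n$:
\begin{itemize}
\item $\pi_s(z)$ is the $j$th point after $v$ in $C_s$, and
\item the first $j$ points after $v$ in $C_s$ are all greater than $t$.
\end{itemize}

At \emph{stage} $s+1$, suppose that the new point of $C$ has $k$ points of
$C_s$ to its left. Start after the first $k$ points of $\B_s$, move right past
held points until an unheld point or the right end is reached, and insert the
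new point $s$ there. We say that the points passed over, and their
$\pi_s$-images, are \emph{shifted}. The maps $\pi_s$ and $\pi_{s+1}$ agree on
all other points of $\B_s$. Let $\B=\bigcup_s\B_s$.

We show by induction on the number $u\in C$ that $u$ is shifted finitely
often. Otherwise, a single claim $(v,n,b,t)$ with $t<u$ holds $\pi_s^{-1}(u)$
infinitely often. Then the interval $(v,u)$ of $C$ is finite. Since
$v\leq t<u$, the point $v$ is shifted finitely often. But when $u$ is shifted
and $v$ is not, the new point of $C$ lies in $(v,u)$. This is a contradiction.

Thus $\iota(u)=\lim_s\pi_s^{-1}(u)$ is a $\emptyset'$-computable embedding.
The intervals $(u,u')$ of $C$ and $(\iota(u),\iota(u'))$ of $\B$ have the same
cardinality, since they do at all large stages.

Next, let $z\notin\iota(C)$. Then $z$ is shifted infinitely often, so it is
held infinitely often by a single claim $(v,n,b,t)$ with $t<z$. This claim is
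permanent, and $z$ is at most $n$ steps to the right of $\iota(v)$ in $\B$.
Let $K$ be the block of $v$. By the previous paragraph, $z$ does not lie
between two points of $\iota(K)$. Hence $K$ has a last point, and
$\iota(e_K)\prec z$. At large stages, the points of $K$ to the right of $v$
lie between $v$ and $\pi_s(z)$, so they are all greater than $t\geq b$. By
(ii), $n\leq n_K$. Thus $z$ is at most $n_K$ steps to the right of
$\iota(e_K)$.

Conversely, suppose that $e_K$ is not the last point of $C$, and take a
permanent claim $(e_K,n_K,b,t)$. As $e_K$ has no immediate successor, at all
large stages it is followed in $C_s$ by $n_K$ consecutive points greater than
$t$. Let $j\leq n_K$, and assume that the first $j-1$ points after
$\iota(e_K)$ in $\B_s$ have stabilized. If the $j$th point changed infinitely
often, it would eventually be greater than $t$ and so be held. This is
impossible, since nothing is inserted immediately before a held point. Hence
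$\iota(e_K)$ has $n_K$ consecutive successors in $\B$, and none of them is in
$\iota(C)$.

Finally, if $e_K$ is the last point of $C$, then $\iota(e_K)$ is the last point
of $\B$, and we append the $n_K$ points by hand.
\end{proof}

The embedding $\iota$ preserves finite distances and induces a bijection
between the blocks of $C$ and those of $\B$. By symmetry, we may also add
points before the first points of blocks.

\subsection{Building copies by re-embedding}

For the rest of this section, $\A$ is a computable ordering with universe
$\omega$ that has a first and a last point. We describe constructions that
consult $\emptyset'$ and still produce a computable copy of $\A$. The format
is adapted from Montalb\'an's game version \cite{Mon} of Ash's method
\cite{AK}, but we do not assume that any back-and-forth relation is c.e.

A \emph{gap} of a finite ordering is a pair $u\prec v$ of adjacent points. Its
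\emph{size} under an embedding $q$ into $\A$ is the cardinality of the
interval $(q(u),q(v))$.

\begin{defn}
A \emph{position} consists of a finite ordering $P$ on an initial segment of
$\omega$, an embedding $p:P\to\A$ whose range includes the first and last
points of $\A$, and a set of gaps of $P$, which are called \emph{sealed}. The
\emph{capacity} of a gap is $0$ if it is sealed, and its size under $p$
otherwise.

A finite extension $Q$ of $P$, again on an initial segment of $\omega$,
\emph{fits} the position if it has the same first and last points as $P$ and
puts into no gap more points than its capacity. A \emph{re-embedding} is an
embedding $q:P\to\A$ that agrees with $p$ on the first and last points and
gives each gap a size equal to its capacity.
\end{defn}

Note that $Q$ fits if and only if it splits no sealed gap and $p$ extends to
an embedding of $Q$. Thus fitting is a c.e.\ relation. If $q$ is a
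re-embedding, then $Q$ fits if and only if $q$ extends to an embedding of $Q$.

Consider the following game. The \emph{builder} opens with a position. In
round $n$, when her latest position has ordering $P_n$ and embedding $p_n$:
\begin{enumerate}
\item she asks a \emph{question}, which is an index for a computation with
oracle $\emptyset'$;
\item her opponent plays an ordering $Q_n$ that fits position $n$;
\item she is told the output of the computation, and she plays position $n+1$,
where $P_{n+1}\supseteq Q_n$ and the restriction of $p_{n+1}$ to $P_n$ is a
re-embedding of position $n$.
\end{enumerate}
In a legal play, an ordering that fits position $n+1$ also fits position $n$,
and hence all earlier positions.

\begin{lemma}
\label{game} Suppose that the builder has a partial computable strategy with
the following property. Whenever the opponent plays legally and the answers
are correct, her questions converge, her moves are defined and legal, and
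$|P_n|\to\infty$. Then there is such a play in which $\B=\bigcup_nP_n$ is a
computable ordering.
\end{lemma}

\begin{proof}
At each stage $s$ we have a finite tentative play, with recorded answers that
may be wrong. Let $\B_s$ be the last ordering in it. We ensure that $\B_s$
fits all of its positions. We begin with the builder's opening position and
question.

At \emph{stage} $s+1$, run each question of the tentative play for $s$ steps
with oracle $\emptyset'_s$. Suppose that some question gives an output that is
not its recorded answer, and let the earliest such question belong to round
$n$. Delete everything after that question, put $Q_n=\B_s$, and record the new
answer.

If there is no such question, and the play is waiting for the builder's move,
run her strategy for $s$ steps. Append her next position and question if they
have been computed, the new ordering extends $\B_s$, and we have verified
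within $s$ steps that it fits all earlier positions. Otherwise do nothing.

The orderings $\B_s$ form a computable increasing chain. Suppose inductively
that the play up to the question of round $n$ is permanent, legal and
correctly answered. This question converges, so its recorded answer eventually
becomes correct and permanent, and $Q_n$ is then permanent too. The builder's
reply is legal, so it fits all earlier positions. It is therefore appended at
some stage and never deleted. The limit play is as required, and
$\bigcup_nP_n=\bigcup_s\B_s$.
\end{proof}

Our strategies will all have the following form. In round $n$, the builder
uses $\emptyset'$ to choose a re-embedding $q$ of position $n$, a finite
subset of $\A$, and possibly a pair $u\prec v$ in $P_n$. She extends $q$ to
$Q_n$ by a search. She then adds new points so that the range of $p_{n+1}$
includes the chosen subset and $\{0,\dots,n\}$. If she chose a pair, she seals
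all gaps of $P_{n+1}$ between $u$ and $v$; otherwise she seals none. Unless we
say otherwise, $q=p_n$.

These choices are governed by requirements $R_0,R_1,\dots$. In each round, the
started requirement of highest priority that needs attention \emph{acts}, and
all requirements of lower priority are cancelled. If none needs attention in
round $n$, then the first requirement $R_i$ that is not currently started is
\emph{started}, with $E_i=P_n$. A re-embedding chosen by $R_i$ must agree with
the current embedding on $E_i$.

\begin{lemma}
\label{priority} Suppose that each requirement acts only finitely often if it
is not cancelled. Then each requirement is started for a last time, and the
maps $p_n$ converge pointwise to an isomorphism $p_\infty:\B\to\A$.
\end{lemma}

\begin{proof}
The first statement follows by induction. If $R_i$ is last started in round
$n$, then all later embeddings agree with $p_n$ on $P_n$. There are
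arbitrarily large such $n$, and the range of $p_n$ includes
$\{0,\dots,n-1\}$.
\end{proof}

\section{$\Delta^0_2$ Categoricity of Linear Orderings}

Theorem \ref{main} is trivial for finite orderings. If $\A$ is $\Delta^0_2$
categorical, then so is $1+\A+1$, and condition (c) for $1+\A+1$ implies (c)
for $\A$. Until the proof of Theorem \ref{main}, we therefore let $\A$ be a
computable ordering with universe $\omega$ that has a first and a last point.

We begin with the block relation. The idea is to form two copies by
withholding points from the interiors of blocks and restoring them at the
ends. The points are withheld in such a way that two finite distances, one in
each copy, can be equal only if both are reached early.

\begin{theorem}
\label{blocks} If $\A$ is $\Delta^0_2$ categorical, then its block relation is
$\Delta^0_2$.
\end{theorem}

\begin{proof}
We enumerate two subsets $C_0$ and $C_1$ of $\A$. A \emph{test} is a tuple
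$(x_0,y_0,x_1,y_1,c)$ with $x_j\prec y_j$ and $c\in\mathbb{Z}$. We code tests
by numbers so that the code of a test is greater than its four points. Once
$x_j,y_j\in C_{j,s}$ for both $j$, the \emph{value} of the test at stage $s$
is
\[
|C_{0,s}\cap(x_0,y_0)|-|C_{1,s}\cap(x_1,y_1)|-c .
\]
A set $W\subseteq\{0,\dots,s-1\}\setminus C_{j,s}$ is \emph{admissible} for
the pair $(w,j)$ at stage $s$ if $w\in W$ and adding $W$ to $C_{j,s}$ would not
change the value of any test with code at most $w$ from a nonzero number to
$0$.

Both sets are empty at \emph{stage} $0$. At \emph{stage} $s+1$, take the
lexicographically least pair $(w,j)$, if there is one, that has an admissible
set at stage $s$. Add one such set to $C_j$, and say that $(w,j)$ \emph{acts}.

\medskip\noindent\emph{Step 1. If $w\notin C_j$, then there are $x,y\in C_j$,
both smaller than $w$, such that $x\prec w\prec y$ and $x\sim y$.}

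Choose $s_0>w$ so that neither set changes on $\{0,\dots,w\}$ after stage
$s_0$. After $s_0$, no pair $(w',j')$ with $w'\leq w$ acts, and so $(w,j)$
never has an admissible set. Let $I$ be the largest convex set that contains
$w$ and no point of $C_j$ smaller than $w$. If a test with code at most $w$
has a value, then its interval $(x_j,y_j)$ either includes $I$ or is disjoint
from $I$. Since $\{w\}$ is not admissible, one of these intervals includes
$I$. Hence $I=(x,y)$ for some $x,y\in C_j$ smaller than $w$.

Suppose that $I$ is infinite. If a set $W$ containing some $v\in I$ were added
to $C_j$ after $s_0$, it would be admissible for a pair $(w',j)$ with $w'>w$.
Then $(W\setminus\{v\})\cup\{w\}$ would be admissible for $(w,j)$. Thus no
point of $I$ enters $C_j$ after $s_0$, and eventually at least $w+2$ points of
$I$ are available. Consider adding $m$ of them, including $w$. Each test rules
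out at most one $m$, and at most $w+1$ tests are relevant. So $(w,j)$ has an
admissible set, a contradiction. This proves Step 1.

\medskip
Let $K$ be a block of $\A$, and let $m_K$ be its least point. By Step 1,
$m_K\in C_j$. Also, $K\cap C_j$ has a first or last point exactly when $K$
does, and it is then the same point. Step 1 shows further that no infinite
interval of $\A$ is disjoint from $C_j$. Hence the blocks of $C_j$ are exactly
the sets $K\cap C_j$.

\medskip\noindent\emph{Step 2. There are a computable $\B_j\cong\A$ and a
$\emptyset'$-computable embedding $\iota_j:C_j\to\B_j$ that preserves finite
distances and induces a bijection on blocks.}

Call the points outside $C_j$ \emph{omitted}. Let $S$ consist of the triples
$(v,n,v)$ such that $v\in C_j$ and, for some $m\preceq v$, the interval
$[m,v]$ of $\A$ is finite, has least point $m$, and has exactly $n$ omitted
points. This set is $\Sigma^0_2$. If $K$ has a last point, assign to
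$K\cap C_j$ the number $n_K$ of omitted points of $K$ to the right of $m_K$.

Condition (i) of Lemma \ref{pad} holds, with $m=m_K$. For (ii), suppose that
$m$ witnesses $(v,n,v)\in S$, where $v\in K$ and $n>n_K$. Then $m\prec m_K$.
Since $m$ is least in $[m,v]$, it follows that $v\prec m_K$, and of course
$m_K\leq v$. Thus the lemma gives a computable ordering $\B'$ and an embedding
$\iota':C_j\to\B'$.

Now apply the mirror image of Lemma \ref{pad} to $\B'$. Use the triples
$(\iota'(v),n,b)$ such that $v\in C_j$, some finite interval $[v,m]$ of $\A$
has least point $m$ and exactly $n$ omitted points, and
\[
b=\max\{\iota'(w):w\in C_j\ \&\ w\leq v\}.
\]
This set is again $\Sigma^0_2$. If $K$ has a first point, assign to the
corresponding block of $\B'$ the number of omitted points of $K$ to the left
of $m_K$. Conditions (i) and (ii) hold as before, with $\iota'(m_K)$ as the
witness for (ii).

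Let $\B_j$ be the result, and let $\iota_j$ be the composite embedding. On
each side, $\iota_j(m_K)$ has as many points in its block as $m_K$ has in $K$.
Corresponding blocks are therefore isomorphic, and $\B_j\cong\A$.

\medskip\noindent\emph{Step 3. The oracle $\emptyset'$ decides $\sim$.}

Let $g:\B_0\to\B_1$ be a $\Delta^0_2$ isomorphism. For $x\in C_0$, we can use
$\emptyset'$ to find $x'\in C_1$ and $k(x)\in\mathbb{Z}$ such that
$g(\iota_0(x))$ is at signed distance $k(x)$ from $\iota_1(x')$.

Let $x\prec y$ be in $C_0$. If $y'\preceq x'$, then $x\sim y$, because $g$
preserves the order of the blocks. Otherwise, consider the test
$(x,y,x',y',k(y)-k(x))$, and let $r$ be its code. With $\emptyset'$, find a
stage $s_0$ at which the test has a value and after which neither $C_0$ nor
$C_1$ changes on $\{0,\dots,r\}$. After $s_0$, only pairs $(w,j)$ with $w>r$
act, so the value never passes from a nonzero number to $0$.

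Suppose that $x\sim y$. Then $x'\sim y'$. Since $g$, $\iota_0$ and $\iota_1$
preserve finite distances, the value of the test is eventually $0$. It is
therefore $0$ at every stage from $s_0$ on. Only one of the two sets changes
at any stage, so no point of $(x,y)$ enters $C_0$ after $s_0$. Conversely, if
no point of $(x,y)$ enters $C_0$ after $s_0$, then $x\sim y$.

Thus $\emptyset'$ decides $\sim$ on $C_0$. Given any point of $\A$, it can
also find a point of $C_0$ in the same block. This completes the proof.
\end{proof}

We can now use the game of Section 2, since $\emptyset'$ can compute the size
of every gap. In the first application, a finite set of points is absorbed
into an infinite block.

\begin{proposition}
\label{merge} Let $\A$ be $\Delta^0_2$ categorical.
\begin{enumerate}
\item[(a)] Every open interval that meets infinitely many blocks contains a
finite block.
\item[(b)] Every block without a last point is immediately followed by another
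block. Every block without a first point is immediately preceded by another
block.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry, suppose that (a) or the first statement of (b) fails. Let $E$ be
a finite set that includes the first and last points of $\A$. We claim that
$\emptyset'$ can find points $c\prec d$ in different blocks with one of the
following properties, where $H$ is the smallest convex union of blocks that
includes $c$ and $d$.
\begin{enumerate}
\item[(i)] The block of $c$ is infinite, and $H\cap E=\emptyset$.
\item[(ii)] The block of $c$ has no last point, and no point of $H\cap E$ is
to the right of $c$.
\end{enumerate}
If (a) fails for an interval $I$, search for $c$ and $d$ with $H\subseteq I$
and $H\cap E=\emptyset$; then (i) holds. If (b) fails for a block $K$, take
$c\in K$ with no point of $E\cap K$ to its right. Infinitely many blocks lie
between $K$ and the next point of $E$, so there is a $d$ as in (ii). Both
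searches are effective in $\emptyset'$ by Theorem \ref{blocks}.

We build a computable copy $\B$ that meets the requirements
\[
R_i:\quad \Phi_i^{\emptyset'}\text{ is not the characteristic function of the
block relation of }\B .
\]
After it is started, $R_i$ acts by choosing $c$ and $d$ for the image $E$ of
$E_i$ and putting them into the range of the embedding. Let $u$ and $v$ be
their preimages. It needs attention again in the first round $n$ in which
$\Phi_i^{\emptyset'}(u,v)$ is seen to converge to $0$ within $n$ steps. It
then takes two consecutive rounds, during which no other requirement is
considered.

In the first of these rounds, the builder seals the gaps between $u$ and $v$.
In the second, let $T$ be the set of points of the current position whose
images lie in $H$. Every gap between two points of $T$ has finite capacity,
since it is sealed or is mapped into the block of $c$ or of $d$. The builder
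maps $T$ into the infinite block of $c$ so that each of these gaps has size
equal to its capacity. In case (ii), she does this without moving $u$ or any
point to its left. Points outside $T$ are not moved.

The gap just after $T$ is infinite under both the old and the new map. The gap
just before $T$ is infinite under both maps in case (i), and is unchanged in
case (ii). So the new map is a re-embedding. It moves no point of $E_i$, and
it can be found with $\emptyset'$. The requirement never needs attention
again.

By Lemmas \ref{game} and \ref{priority}, we obtain a computable $\B\cong\A$.
Consider the last start of $R_i$. Requirements of lower priority never move
$u$ or $v$. Hence $p_\infty(u)\sim p_\infty(v)$ if and only if
$\Phi_i^{\emptyset'}(u,v)=0$, and $R_i$ is met. Thus the block relation of
$\B$ is not $\Delta^0_2$. By Theorem \ref{blocks}, there is no $\Delta^0_2$
isomorphism between $\A$ and $\B$, a contradiction.
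\end{proof}

In the second application, finite sets of points are absorbed into larger
blocks, as they are absorbed into larger classes in \cite{CCHM}. One
construction covers both unbounded and bounded sizes.

\begin{proposition}
\label{grow} Suppose that the block relation of $\A$ is $\Delta^0_2$ and that
one of the following holds.
\begin{enumerate}
\item[(a)] For every $k$, infinitely many blocks have at least $k$ points, and
every open interval that meets infinitely many blocks contains a finite block.
\item[(b)] The size of the block of $x$ is a $\Delta^0_2$ function of $x$, and
there are a number $N$ and an interval $I=(a,b)$ with the following
properties. The interval $I$ is a union of blocks of size at most $N$. For
every finite $E\supseteq\{a,b\}$, some $E$-interval within $I$ contains
infinitely many blocks of size $N$ and also a block of size less than $N$.
\end{enumerate}
Then $\A$ is not $\Delta^0_2$ categorical.
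\end{proposition}

\begin{proof}
We build a computable copy $\B$ that meets the requirements
\[
R_i:\quad \Phi_i^{\emptyset'}\text{ is not an isomorphism from }\B\text{ onto }\A .
\]
No gaps are ever sealed, so all re-embeddings preserve finite distances. In
case (b), the range of $p_0$ includes $a$ and $b$. Fix a started requirement
$R_i$, put $f=\Phi_i^{\emptyset'}$, and let $E$ be the image of $E_i$. The set
$E$ does not change unless $R_i$ is cancelled.

In round $n$, choose $L$ so that the points of $p_n(P_n)$ in any one block lie
in a chain of at most $L$ points. Using $\emptyset'$, find an $E$-interval
$J_n$ and a list of $|P_n|$ distinct blocks contained in it, as follows.
\begin{itemize}
\item In case (a), each listed block has at least $\max(L,n+1)$ points.
\item In case (b), $J_n\subseteq I$, each listed block has $N$ points, and
$J_n$ also contains a block with fewer than $N$ points.
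\end{itemize}
The search ends by hypothesis. Now take the points of $P_n$ whose images lie
in blocks contained in $J_n$. Send them into the listed blocks, preserving
order and finite distances, and sending points from different blocks to
different blocks. Leave all other points unmoved. This defines a re-embedding
$q_n$ that moves no point of $E_i$.

Let $J$ be an $E$-interval, and let $u_0\prec u_1$ be the preimages of its
endpoints. If $f(u_0)$ and $f(u_1)$ converge and $f(u_0)\prec f(u_1)$, put
$J^*=(f(u_0),f(u_1))$. A \emph{candidate} for $J$ is a pair $(x,j)$ such that
$J^*$ contains the block of $x$. In case (b), we also require that this block
have exactly $j$ points, with $j<N$. The candidate is \emph{true} if the block
of $x$ has at most $j$ points. It is \emph{refuted} in round $n$ if this block
has more than $j$ points smaller than $n$. We order candidates by their codes,
where the code of $(x,j)$ is at least $j$.

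We say that $R_i$ needs attention in round $n$ if, for $J=J_n$, the interval
$J^*$ is computed within $n$ steps and the following hold. Actions are counted
from the latest start of $R_i$.
\begin{enumerate}
\item[(1)] Some candidate for $J$ with code at most $n$ is unrefuted, and
$R_i$ has not yet acted for $J$ on the least such candidate $(x,j)$.
\item[(2)] For some $u\in P_n$, the computation $f(u)=x$ converges within $n$
steps, and $J$ contains the block of $p_n(u)$.
\item[(3)] The number of blocks contained in $J^*$ that have a point smaller
than $n$ exceeds the number of earlier actions of $R_i$ for $J$.
\end{enumerate}
To act for $J$ on $(x,j)$, the builder uses $q_n$ and puts $j+1$ points of the
block of $q_n(u)$ into the range. This is possible, since $j\leq n$ in case
(a) and $j<N$ in case (b). As finite distances are preserved from then on, the
block of $u$ in $\B$ has more than $j$ points.

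If $R_i$ is not cancelled, it acts finitely often for each of the finitely
many $E$-intervals $J$. Indeed, if $J$ has a true candidate, then the
candidate in (1) is eventually the least true one. If $J$ has no true
candidate, then in case (b) it has no candidate at all. In case (a), the
interval $J^*$, if defined, contains no finite block, so it meets only
finitely many blocks, and (3) bounds the number of actions. Lemmas \ref{game}
and \ref{priority} now give a computable $\B$ and an isomorphism
$p_\infty:\B\to\A$.

Suppose that $f$ is an isomorphism, and consider the last start of $R_i$. Some
$E$-interval $J$ equals $J_n$ for infinitely many $n$. It contains infinitely
many blocks, and in case (b) it contains a block of size less than $N$. The
automorphism $f\circ p_\infty^{-1}$ of $\A$ maps $J$ onto $J^*$, so $J^*$ has
the same properties. In both cases, $J$ therefore has a true candidate. Let
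$(x,j)$ be the least one, and put $u=f^{-1}(x)$.

For large $n$ we have $p_n(u)=p_\infty(u)$, and $J$ contains the block of this
point. So in every sufficiently late round with $J_n=J$, conditions (2) and
(3) hold, and (1) holds unless $R_i$ has already acted for $J$ on $(x,j)$. It
follows that $R_i$ does act on $(x,j)$. Then the block of $u$ has more than
$j$ points, while the block of $f(u)$ has at most $j$. This contradiction
shows that $R_i$ is met.
\end{proof}

To apply case (b), we need to compute the sizes of blocks. This comes from
Lemma \ref{pad}.

\begin{proposition}
\label{sizes} Let $\A$ be $\Delta^0_2$ categorical. Then:
\begin{enumerate}
\item[(a)] There are finitely many infinite blocks, and the sizes of the
finite blocks are bounded.
\item[(b)] There is a finite set $E_*$, including the first and last points,
such that each $E_*$-interval either lies in the blocks of its two endpoints
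or is a union of finite blocks.
\item[(c)] The size of the block of $x$ is a $\Delta^0_2$ function of $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Theorem \ref{blocks} and Propositions \ref{merge}(a) and \ref{grow}(a),
there is a $k$ such that only finitely many blocks have at least $k$ points.

(b) Put into $E_*$ the first and last points of $\A$ and one point from each
infinite block $K$. For each side of $K$, add the endpoint of $K$ on that side
if there is one. If there is none, add a point of the adjacent block, which
exists by Proposition \ref{merge}(b). Finally, add all points of every finite
block that meets the set chosen so far.

If an $E_*$-interval meets an infinite block $K$, then one of its endpoints is
in $K$, and the other is in $K$ or in the adjacent block. Any other
$E_*$-interval meets only finite blocks that are disjoint from $E_*$, and it
is their union.

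(c) Let $N$ bound the sizes of the finite blocks. Let $U$ be the union of
those $E_*$-intervals that are unions of finite blocks. Then $U$ is
computable, and only finitely many blocks lie outside it.

Remove from $\A$ each $w\in U$ for which some $m<w$ satisfies $w\prec m$ and
$|[w,m]|\leq N$. The set of removed points is $\Pi^0_1$, so the remaining set
$C$ is c.e. A point of $U$ is removed exactly when its block has a smaller
point to its right. Hence, for each block $K\subseteq U$, the least point
$m_K$ of $K$ is the first point of $K\cap C$. Every infinite interval of $\A$
still has infinitely many points in $C$, so the blocks of $C$ are the traces
on $C$ of the blocks of $\A$.

Apply Lemma \ref{pad} with $n_K$ the number of points removed from $K$. Here
$S$ consists of the triples $(v,n,0)$ such that $v\in C$ and at least $n$
points were removed from the block of $v$, so that condition (ii) is vacuous.
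We obtain a computable $\B\cong\A$ and an embedding $\iota:C\to\B$. Given
$z\in\B$, we can use $\emptyset'$ to find $v\in C$ with $\iota(v)\sim z$. If
the block $K$ of $v$ lies in $U$, we can then find $m_K$, and $\iota(m_K)$ is
the first point of the block of $z$. The finitely many other blocks are
handled by a table, using Theorem \ref{blocks}.

Thus $\emptyset'$ recognizes the infinite blocks of $\B$ and finds the first
point of each finite block. A $\Delta^0_2$ isomorphism transfers this
procedure to $\A$. The symmetric argument finds the last point of each finite
block of $\A$, and the two endpoints determine its size.
\end{proof}

We can now prove the characterization.

\medskip\noindent{\bf Proof of Theorem \ref{main}:\quad}
Clearly (b) implies (a). For completeness, we recall why (c) implies (b).
Given a copy $\B$, fix the images of the finitely many cutting points. The
jump of $\B$ decides adjacency in both orderings. In an interval of type
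$\omega$, $\omega^*$ or $\omega+\omega^*$, it can find the distance of each
point from the first or the last point of the interval. In an interval of type
$k\cdot\eta$, it can find the block of each point and carry out a
back-and-forth construction on the blocks.

Now assume (a). As noted above, we may suppose that $\A$ is infinite and has a
first and a last point. Take $E_*$ as in Proposition \ref{sizes}. An interval
that lies in the blocks of its two endpoints can be cut into intervals that
are empty or of type $\omega$, $\omega^*$ or $\omega+\omega^*$. Each remaining
$E_*$-interval is a union of blocks of bounded size.

Call an interval \emph{simple} if finitely many points cut it into intervals
that are empty or of some type $k\cdot\eta$. It suffices to show that every
interval $(a,b)$ that is a union of blocks of bounded size is simple. Suppose
not. Let $N$ be least such that some interval $I=(a,b)$ is a union of blocks
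of size at most $N$ and is not simple.

Let $E\supseteq\{a,b\}$ be finite, and let $J\subseteq I$ be an $E$-interval.
Cut off from $J$ the finitely many points that lie in the blocks of its
endpoints. What remains is the union of the blocks contained in $J$. Since two
finite blocks are never adjacent, these blocks are densely ordered, with no
first or last block. If they all have size $N$, then $J$ is simple. If only
finitely many have size $N$, then cutting at their points leaves intervals
that are unions of blocks of size less than $N$. In this case, $J$ is simple
by the choice of $N$.

Since $I$ is not simple, some such $J$ contains infinitely many blocks of size
$N$ and also a smaller block. Together with Theorem \ref{blocks} and
Proposition \ref{sizes}(c), this verifies the hypotheses of Proposition
\ref{grow}(b). Hence $\A$ is not $\Delta^0_2$ categorical, a contradiction.
\hfill$\square$

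\medskip
The definition of $\Delta^0_2$ categoricity gives only a $\Pi^1_1$ bound on
the complexity of its index set. The characterization yields the exact
complexity.

\begin{corollary}
The set of indices of computable linear orderings that are $\Delta^0_2$
categorical is $\Sigma^0_4$ complete.
\end{corollary}

\begin{proof}
For a given interval, having any one of the types in Theorem \ref{main}(c) is
a $\Pi^0_3$ condition, uniformly in the type. Hence the index set is
$\Sigma^0_4$.

Let $X$ be a $\Sigma^0_4$ set. There is a $\Pi^0_2$ relation $Q$ such that
$e\in X$ if and only if $\{k:Q(e,k)\}$ is finite. Indeed, finiteness of a
$\emptyset''$-c.e.\ set is $\Sigma^0_4$ complete, and every such set is,
uniformly, a one-to-one projection of a $\Pi^0_2$ set.

Obtain $C$ from the rationals by replacing each rational that is not a natural
number by two points. Let $v_k$ be the point that corresponds to $k\in\omega$.
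Apply Lemma \ref{pad} with
\[
S=\{(v,0,0):v\in C\}\cup\{(v_k,1,0):\neg Q(e,k)\}.
\]
Uniformly in $e$, this gives a computable ordering $\B_e$ whose blocks are
ordered like the rationals. The block of $v_k$ is a singleton when $Q(e,k)$
holds, and all other blocks have two points. If there are finitely many
singletons, they cut $\B_e$ into intervals of type $2\cdot\eta$. If there are
infinitely many, then every finite set of cutting points leaves an interval
with infinitely many singletons and infinitely many blocks of size two. By
Theorem \ref{main}, $\B_e$ is $\Delta^0_2$ categorical if and only if
$e\in X$.
\end{proof}

\bigskip
\textbf{Open Question}: Is the index set of the $\Delta^0_3$ categorical
linear orderings arithmetical?

\end{document}
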